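# A short proof that generic Axiom A diffeomorphisms have trivial centralizer

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a closed connected manifold. Let $\mathcal A^r$ be the open set of $C^r$ Axiom A diffeomorphisms of $M$ with no cycles. The centralizer $Z(f)$ is the group of $C^r$ diffeomorphisms commuting with $f$. It is *trivial* if it consists of the powers of $f$.

**Theorem 1.**

(a) *A residual subset of $\mathcal A^\infty$ has trivial centralizer.*

(b) *Among the maps in $\mathcal A^\infty$ with a periodic sink or source, an open and dense subset has trivial centralizer.*

**Previous work.** Kopell [K] treated the circle. Palis and Yoccoz [PY] proved Theorem 1 for non-Anosov maps with strong transversality. Fisher [F, Theorems 1.2 and 1.3] replaced strong transversality by the no-cycle condition. Rocha and Varandas [RV] proved generic triviality on each basic set. This covers transitive Anosov maps but does not control wandering points. Bonatti, Crovisier and Wilkinson [BCW] settled the generic problem in the $C^1$ topology, which does not imply Theorem 1.

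The only proof of Fisher's theorem that I know is the original one, which has two parts. First, an induction over chains of basic sets, with a perturbation at each step, links neighbouring basins through repellers. This gives unique continuation for commuting maps, for an open dense set of $f$. Second, Fisher argues that the proofs in [PY] carry over to give triviality on one basin. The version for flows [BFH] follows the same plan.

**What is new.** We replace both parts and use no result of [F] or [PY]. The linking of basins is replaced by the following theorem. It needs no perturbation, transversality or no-cycle condition, and it appears to be new in this generality.

**Theorem 2.** *Let $f$ be any $C^\infty$ Axiom A diffeomorphism. If $g\in Z(f)$ has the same Taylor series as the identity at one point, then $g=\mathrm{id}$.*

Triviality on one basin comes from a single invariant, a sum of logarithmic Jacobians along two asymptotic orbits. We destroy an unwanted symmetry by changing the Jacobian at one point, without moving any of the orbits involved.

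The proof of Theorem 1 ends in Section 6. Section 7 uses the same tools to prove Fisher's theorem on surfaces [F, Theorem 1.4].

**Theorem 3.** *If $\dim M=2$ and $2\le r\le\infty$, an open and dense subset of $\mathcal A^r$ has trivial centralizer.*

**Borrowed ideas.** The estimate in Theorem 2 extends Kopell's argument for contractions. The reduction to multipliers, and the distinction between roots and projections in Lemma 7, come from [PY]. Jacobian distortion is used against centralizers in [BCW]. The normal form and the use of strong stable curves in Section 7 are due to Rocha [R].

## 2. Standard facts

We use the following textbook facts about an Axiom A map $f$ of class at least $C^2$, and their counterparts for $f^{-1}$; see [B], [KH], [Sh]. In (F3) and (F4), $f$ has no cycles.

**(F1)** The nonwandering set $\Omega$ is a finite disjoint union of basic sets. Every point of $M$ lies on $W^s(z)$ for some $z\in\Omega$, and its forward orbit approaches that of $z$ exponentially fast. For any point $z$ of a basic set $\Lambda$, the set $\bigcup_n f^nW^s(z)$ is dense in $W^s(\Lambda)=\bigcup_{w\in\Lambda}W^s(w)$.

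**(F2)** The basins of the attractors are open, and their union is dense.

**(F3)** Basic sets persist under perturbation, through a conjugacy $z\mapsto z_f$. The continuation $z_f$ is the unique point whose orbit stays close to the original orbit of $z$. It depends continuously on $f$, as do compact pieces of its stable and unstable manifolds (in $C^1$, and in $C^r$ for periodic points).

**(F4)** Let $K$ be a compact subset of the basin of an attractor. There are $C>0$ and $\theta<1$ such that the following holds for all $f'$ near $f$. The set $K$ lies in the basin of the continued attractor, and every vector $v$ based in $K$ with $|Df'^nv|\to0$ satisfies $|Df'^nv|\le C\theta^n|v|$ for $n\ge0$.

Fact (F4) is the usual cone estimate. After a bounded time the orbit stays near the attractor. There the iterates of $v$ never enter the unstable cone, so they contract uniformly.

Our perturbations have the form $\tilde f=h\circ f$. The diffeomorphism $h$ is supported in a small ball chosen beforehand and is as $C^\infty$-close to the identity as we wish. Such an $h$ can move the centre of the ball to any nearby point. It can also fix the centre and have any prescribed 2-jet near that of the identity.

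## 3. Unique continuation

**Lemma 4.** *Let $f$ be Axiom A. Let $E$ be a nonempty closed invariant set that contains $W^s(z)\cup W^u(z)$ for every $z\in E\cap\Omega$. Then $E=M$.*

*Proof.* By (F1), if $E$ meets a basic set $\Lambda$, it contains $W^s(\Lambda)\cup W^u(\Lambda)$. Let $U$ be a compact neighbourhood of $E$ that misses all the other basic sets. Then any point whose forward or backward orbit stays in $U$ belongs to $E$.

Suppose that points $x_n\notin E$ converge to a point of $E$. The forward orbit of $x_n$ leaves $U$; let $y_n$ be its last point before the first exit. The exit times tend to infinity because $E$ is invariant. So a limit point $y$ of $(y_n)$ has its backward orbit in $U$, and hence $y\in E$. But $f(y)\notin\operatorname{int}U$, a contradiction. Thus $E$ is open and closed. ∎

*Proof of Theorem 2.* Let $E$ be the set of points where $g$ has the same Taylor series as the identity. It is nonempty, closed and $f$-invariant. Taylor's formula gives, for every $k$,
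$$d(gy,y)\le C_k\,d(y,E)^k\qquad(y\in M).$$

Let $z\in E\cap\Omega$ and $x\in W^s(z)$, so that $d(f^nx,E)\le C\theta^n$ with $\theta<1$. Let $L>1$ be a Lipschitz constant for $f$ and $f^{-1}$. If $d(x,y)\le(\theta/L)^n$, then $d(f^ny,E)\le(C+1)\theta^n$. Therefore
$$d(gy,y)\le L^n\,d(gf^ny,f^ny)\le C_k(C+1)^k\,(L\theta^k)^n .$$
Given $j$, choose $k$ with $L\theta^k\le(\theta/L)^j$. Taking the largest allowed $n$ gives $d(gy,y)=O(d(x,y)^j)$. Since $j$ is arbitrary, $x\in E$.

The same argument for $f^{-1}$ gives $W^u(z)\subset E$. By Lemma 4, $E=M$. ∎

## 4. Multipliers and the Jacobian invariant

Let $f\in\mathcal A^\infty$, and let $p$ be a point of period $m$ in an attractor $\Lambda$. Call $p$ *good* if:

1. the stable eigenvalues of $Df^m(p)$ are simple and nonresonant, that is, none is a product of two or more of them, repetitions allowed;
2. $|\det Df^m(p)|\ne|\det Df^m(q)|$ for every fixed point $q$ of $f^m$ outside the orbit of $p$.

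Locally these are finitely many open conditions. We can achieve them by perturbing the derivative at $p$.

**Lemma 5.** *A map with a good point $p$ has a neighbourhood $\mathcal U$ with the following property. There is an algebra $\mathbb V=\mathbb R^k\times\mathbb C^l$, with coordinatewise multiplication, and for each $f\in\mathcal U$ there are $A_f\in\mathbb V$ and a diffeomorphism $\phi_f:\mathbb V\to W^s(p_f)$ with $f^m\phi_f(c)=\phi_f(A_fc)$. Moreover:*

(a) *$A_f$ and $\phi_f$ depend continuously on $f$, the latter in $C^1$ on compact sets.*

(b) *If $\tilde f=f$ near the orbit of $p_f$, then $A_{\tilde f}=A_f$. If also $\tilde f=f$ on the forward orbit of $\phi_f(c)$, then $\phi_{\tilde f}(c)=\phi_f(c)$.*

(c) *Each $g\in Z(f)$ fixing $p_f$ has an invertible **multiplier** $a\in\mathbb V^\times$, with $g\phi_f(c)=\phi_f(ac)$.*

*Proof.* Identify the stable space with $\mathbb V$ so that $Df^m(p_f)$ becomes multiplication by an element $A=A_f$. Choose this identification as a continuous function of $(p_f,Df^m(p_f))$. Since the eigenvalues are simple, the linear maps commuting with $A$ are the multiplications.

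By Sternberg's theorem [St], a $C^\infty$ germ of contraction with nonresonant linear part is $C^\infty$ conjugate to that linear part. This gives $\phi_f$ near $0$, with the chosen derivative. The formula $\phi_f(c)=f^{-mn}\phi_f(A^nc)$ extends it to $\mathbb V$.

A smooth germ $G$ commuting with $A$ is linear. Indeed, nonresonance makes $S=G-DG(0)$ flat at $0$, so $S=A^{-n}SA^n\to0$. This proves (c). It also shows that the germ of $\phi_f$ is unique, which gives (b).

For (a), write $F$ for $f^m$ in a continuously varying chart of $W^s_{\rm loc}(p_f)$. Let $P$ be the Taylor polynomial of $\phi_f^{-1}$ of large degree $N$. By nonresonance, $P$ depends continuously on $f$. The maps $A^{-n}PF^n$ converge to $\phi_f^{-1}$, and their successive differences are $A^{-n-1}(PF-AP)F^n$. Since $PF-AP=O(|x|^{N+1})$, these differences decay geometrically in $C^1$, locally uniformly in $f$. ∎

Let $H_f\subset\mathbb V^\times$ be the group of multipliers. It contains the cyclic group $\langle A_f\rangle$, and
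$$H_f=\langle A_f\rangle\quad\Longrightarrow\quad Z(f)\text{ is trivial}.\tag{1}$$
To see this, let $g\in Z(f)$. The maps $Df^m(gp)$ and $Df^m(p)$ are conjugate, so $gp$ lies on the orbit of $p$. After composing with a power of $f$, we may assume that $g$ fixes $p$ and has multiplier $1$. Then $g$ is the identity on $\bigcup_nf^nW^s(p)$, hence on the open set $W^s(\Lambda)$. Theorem 2 gives $g=\mathrm{id}$.

**The invariant.** Fix a Riemannian metric and put $J_f=\log|\det Df|$. When $\sum_{n\in\mathbb Z}d(f^nx,f^ny)<\infty$, define
$$\Delta_f(x,y)=\sum_{n\in\mathbb Z}\big(J_f(f^nx)-J_f(f^ny)\big).$$
If a $C^1$ diffeomorphism $g$ commutes with $f$, the chain rule gives $J_f\circ g-J_f=J_g\circ f-J_g$. Sum this along the two orbits and subtract. The right side telescopes to zero, so
$$\Delta_f(gx,gy)=\Delta_f(x,y).\tag{2}$$

Suppose that $x$ is nonperiodic and isolated in its orbit. A *kick at $x$* is a perturbation $\tilde f=h\circ f$ with $h(x)=x$ and $J_h(x)\neq0$, where the support of $h$ misses the rest of the orbit of $x$. A kick preserves the orbit of $x$ and every orbit that misses the support. Since $J_{\tilde f}=J_f+J_h\circ f$, it adds $J_h(x)$ to $\Delta(x,y)$ whenever the orbit of $y$ misses the support. It does not change $\Delta$ on a pair of orbits that both miss the support.

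## 5. Nonperiodic attractors

**Proposition 6.** *If $\Lambda$ is not a periodic orbit, then $H_f=\langle A_f\rangle$ on a residual subset of $\mathcal U$, provided $\mathcal U$ is small enough for (F3).*

*Proof.* Consider the homoclinic points $z\in W^s(p)\cap W^u(p)\setminus\{p\}$. They exist because $\Lambda$ is a nonperiodic basic set. They lie in $\Lambda$ because $\Lambda$ is an attractor. So they are transverse and countable, and the conjugacy in (F3) identifies them for all $f\in\mathcal U$. We impose two conditions.

*(i) Homoclinic points on distinct orbits have distinct values of $\Delta_f(\cdot,p)$.*

The series $\Delta_f(z_f,p_f)$ converges locally uniformly in $f$, so the inequality for one pair $z,z'$ is an open condition. It is dense, by a kick at $z$ whose support misses the orbits of $z'$ and $p$. Hence (i) is residual.

*(ii) Some homoclinic point has the form $\phi_f(c)$ with $c$ invertible.*

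This is open, by transversality and Lemma 5(a). For density, take a homoclinic point $z=\phi_f(c_0)$. A small ball around $z$ misses the orbit of $p$, the points $f^{-n}z$, and the points $f^n\phi_f(c)$, for all $n\ge1$ and all $c$ near $c_0$. Choose such a $c$ that is invertible, and $h$ supported in the ball with $h(z)=\phi_f(c)$. Under $h\circ f$, the point $\phi_f(c)$ keeps its future and acquires the past of $z$. So it is homoclinic, and its coordinate is still $c$ by Lemma 5(b).

Now assume (i) and (ii), and let $z=\phi_f(c)$ be as in (ii). Let $g\in Z(f)$ fix $p$ and have multiplier $a$. By (2) and (i), the homoclinic point $gz$ lies on the orbit of $z$. Thus $ac=A_f^jc$ for some $j$, and so $a=A_f^j$. ∎

## 6. Sinks

Now let $p$ be a good sink. To obtain an open set, we must exclude limits of symmetries of nearby maps. We first show that only countably many limits need to be excluded.

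Fix $A\in\mathbb V$ with $0<|A_i|<1$ for all $i$. Consider the countable set of projections and roots
$$\mathcal C=\{a\in\mathbb V:\ a^2=a,\ \text{ or }\ a^j\in\langle A\rangle\text{ for some }j\ge1\}\ \setminus\ \big(\langle A\rangle\cup\{0\}\big).$$

**Lemma 7.** *Let $A_n\to A$, and let $H_n\supsetneq\langle A_n\rangle$ be subgroups of $\mathbb V^\times$. Along a subsequence, some elements $a_n\in H_n$ converge to a point of $\mathcal C$.*

*Proof.* For suitable real or complex $\varepsilon_{n,i}\to0$, the automorphism $(c_i)\mapsto(c_i|c_i|^{\varepsilon_{n,i}})$ of $\mathbb V^\times$ sends $A$ to $A_n$. These automorphisms tend to the identity uniformly on bounded sets. So we may assume $A_n=A$.

Define $t_i(c)$ by $|c_i|=|A_i|^{t_i(c)}$. Let $T\subset\mathbb V^\times$ be the subgroup on which all the $t_i$ agree. Then $T/\langle A\rangle$ is a compact Lie group.

Suppose that $H_n\subset T$ for infinitely many $n$. Along a subsequence, the closures of $H_n/\langle A\rangle$ converge in the Hausdorff metric to a closed subgroup. This subgroup is nontrivial, because a Lie group has no small subgroups. As a nontrivial compact Lie group, it has a nontrivial element of finite order. Any lift of that element to $T$ is the required limit.

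Otherwise, for large $n$, take $c\in H_n\setminus T$. Let $I$ be the set of indices at which $t_i(c)$ takes its minimum value $t$. The analogue of $T/\langle A\rangle$ for the coordinates in $I$ is compact. So there are integers $j\to\infty$ and $l=l(j)$ with $(c^jA^{-l})_i\to1$ for $i\in I$. Then $jt-l\to0$, so the remaining coordinates tend to $0$. Thus the closure of $H_n$ contains an idempotent other than $0$ and $1$. There are finitely many idempotents, so one of them occurs for infinitely many $n$. ∎

Let $\mathcal X=\{f\in\mathcal U:A_f=A\}$. It is closed in $\mathcal U$, hence a Baire space. For $a\in\mathbb V$, define the closed set
$$\mathcal X_a=\{f\in\mathcal X:\ \text{there are }f_n\to f\text{ in }\mathcal U\text{ and }a_n\in H_{f_n}\text{ with }a_n\to a\}.$$

**Lemma 8.** *If $a\notin\langle A\rangle\cup\{0\}$, then $\mathcal X_a$ has empty interior in $\mathcal X$.*

*Proof.* Let $W_f$ be the open set of points of $W^s(p_f)$ that lie in the basin of a repeller. Define $\alpha_f:W^s(p_f)\to W^s(p_f)$ by $\alpha_f\phi_f(c)=\phi_f(ac)$. All perturbations below are supported in wandering balls, so they stay in $\mathcal X$.

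*Step 1. For each $c\ne0$, the condition $\phi_f(c)\in W_f$ is open and dense in $\mathcal X$.*

Openness follows from (F4). The point $x=\phi_f(c)$ is wandering, and by (F2) there are points $x'\in W_f$ arbitrarily close to it. Take $h$ supported in a wandering ball around $x$, with $h(x')=x$. Under $h\circ f$, the point $x$ keeps its future and acquires the past of $x'$. By Lemma 5(b), this proves density.

*Step 2.* Call a $C^1$ path $\gamma$ in an unstable manifold *admissible* if $\gamma$ and $\alpha_f\gamma$ lie in $W_f$. *If $f\in\mathcal X_a$, the endpoints $x,y$ of an admissible path satisfy*
$$\Delta_f(\alpha_fx,\alpha_fy)=\Delta_f(x,y).\tag{3}$$

Take $f_n\to f$ and $g_n\in Z(f_n)$ with multipliers $a_n\to a$. By (F3), there are paths $\gamma_n$ in unstable manifolds of $f_n$ with $\gamma_n\to\gamma$ in $C^1$. By Lemma 5, $g_n\gamma_n\to\alpha_f\gamma$ in $C^1$.

For large $n$, the velocity vectors of $\gamma_n$ and $g_n\gamma_n$ are therefore bounded and based in a compact subset of $W_f$. They tend to zero under both forward and backward iteration of $f_n$. By (F4), the images of these paths under $f_n^j$ have length at most $C\theta^{|j|}$, uniformly in $n$. So we may pass to the limit term by term in (2), applied to $f_n$, $g_n$ and the endpoints of $\gamma_n$. This gives (3).

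*Step 3. A kick destroys (3).*

Suppose that $\mathcal X_a$ has an interior point $f$. By Step 1, we may assume that $x=\phi_f(1)$ and $\alpha_fx=\phi_f(a)$ both lie in $W_f$. The unstable manifold through $x$ has positive dimension, since $x\notin\Omega$. So a wandering neighbourhood $N$ of $x$ contains an admissible path $\gamma$ from $x$ to a point $y=\phi_f(c)\ne x$. Take it so short that $c,ac\notin\langle A\rangle$. Then the orbits of $y$, $\alpha_fx$ and $\alpha_fy$ stay away from $x$.

Let $\tilde f=h\circ f$ be a kick at $x$, supported in $N$ away from these three orbits. By Lemma 5(b), $\alpha_{\tilde f}$ agrees with $\alpha_f$ at $x$ and $y$. The path $h\gamma$ joins $x$ to $y$. It lies in an unstable manifold of $\tilde f$, because $\tilde f^{-n}h\gamma=f^{-n}\gamma$ for $n\ge1$. Hence it is admissible for $\tilde f$ when $h$ is close to the identity.

The kick changes the right side of (3) and leaves the left side unchanged. So $\tilde f\notin\mathcal X_a$, a contradiction. ∎

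**Proposition 9.** *If $p$ is a sink, then $H_f=\langle A_f\rangle$ on an open and dense subset of $\mathcal U$.*

*Proof.* Given $f_0\in\mathcal U$, put $A=A_{f_0}$. By Lemma 8 and Baire's theorem, there are maps $f\in\mathcal X\setminus\bigcup_{a\in\mathcal C}\mathcal X_a$ arbitrarily close to $f_0$. By Lemma 7, such an $f$ is not a limit of maps $f_n\in\mathcal U$ with $H_{f_n}\neq\langle A_{f_n}\rangle$. ∎

*Proof of Theorem 1.* Every map in $\mathcal A^\infty$ has an attractor, and a small perturbation makes any chosen periodic point in it good. By (1) and Propositions 6 and 9, trivial centralizer is residual in a neighbourhood of the perturbed map. Countably many such neighbourhoods have dense union, which proves (a).

For (b), choose the attractor to be a periodic sink and use Proposition 9. For a source, replace $f$ by $f^{-1}$. ∎

*Remark.* Fisher states the theorem in the subspace of non-Anosov maps. Theorem 1 restricts to that subspace because its interior is dense in it. Indeed, suppose a non-Anosov $f\in\mathcal A^\infty$ is a limit of Anosov maps. Its basic sets all have the same index. An Axiom A map with constant index and strong transversality is Anosov [M], so $f$ has a tangency. Unfolding it gives, robustly, a stable and an unstable disc in a small ball that cross with both signs. An Anosov map cannot have such discs, since its invariant bundles are orientable over a ball.

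## 7. Surfaces in finite regularity

Let $\dim M=2$ and $f\in\mathcal A^r$ with $r\ge2$. In this section a *symmetry* is any $C^1$ diffeomorphism commuting with $f$. On an open dense set, each sink or source is a *focus* (nonreal eigenvalues) or a *node* (real eigenvalues of different moduli).

**Linearization.** Let $L$ be the stable curve of a periodic saddle $p$, the manifold $W^s(p)$ of a focus sink, or the strong stable curve of a node sink. It is $C^2$ and varies continuously with $f$ [Sh].

Lemma 5 holds for $L$ in place of $W^s(p)$, with $\mathbb V=\mathbb R$ or $\mathbb C$, with $\phi_f$ of class $C^1$, and for all symmetries. Indeed, $A$ is now conformal, so $A^{-n}PF^n$ already converges in $C^1$ with $P$ linear. Also, a $C^1$ map $G$ commuting with $A$ is linear, because
$$DG(c)-DG(0)=A^{-n}\big(DG(A^nc)-DG(0)\big)A^n\to0.$$

**Nodes.** A $C^2$ contraction is $C^1$ linearizable [H]. So for a node sink $p$ there are $C^1$ coordinates on $W^s(p)$ in which $f^m(u,v)=(\lambda u,\mu v)$, with $|\mu|<|\lambda|<1$ and $L=\{u=0\}$.

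Let $g=(g_1,g_2)$ be a symmetry fixing $p$. Composition with $f^m$ preserves $\partial_ug_1$ and $\partial_vg_2$, and multiplies $\partial_vg_1$ by $\lambda/\mu$. By continuity at $p$, the first two are constant and the third is zero. Thus
$$g(u,v)=(au,\ bv+\psi(u)),\qquad \psi(\lambda u)=\mu\psi(u).\tag{4}$$

The weak coordinate $u$ equals $\lim\lambda^{-n}\pi\circ f^{mn}$, where $\pi$ is its linear part in a smooth chart. As above, it depends continuously on $f$ in $C^1$. Write $u_q$ for the weak coordinate of a node source $q$.

**A generic condition.** We require the following of both $f$ and $f^{-1}$.

**(T)** For every node sink, the curve $L$ contains a point $y$ in the basin of a repeller, such that:

- if the repeller is nonperiodic, the unstable manifold through $y$ is transverse to $L$ at $y$;
- if $y\in W^u(q)$ for a node source $q$, then $u_q(y)\ne0$, and $u_q$ and $\rho=\Delta_f(\cdot,y)$ have independent differentials at $y$.

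This condition is open. Indeed, by (F4), the unstable line field and $d\rho=\sum_nd(J_f\circ f^n)$ depend continuously on the map and the point.

It is also dense. Step 1 of Lemma 8 puts $y$ in the basin of a repeller, and lets us choose its past so that $u_q(y)\neq0$ in the second case. In the first case, perturb by a small rotation at $y$. In the second, take $h(y)=y$ and $Dh(y)=I$, with $dJ_h(y)$ an arbitrary small covector. This adds that covector to $d\rho(y)$ and leaves $du_q(y)$ unchanged.

**Lemma 10.** *Assume (T), and let $g$ be a symmetry.*

(a) *Let $p$ be a sink and suppose $g$ is the identity on $L$. If $Dg(p)=I$, or if all repellers are periodic, then $g$ is the identity on $W^s(p)$.*

(b) *If $g$ has a fixed point at which both eigenvalues of $Dg$ equal $1$, then $g=\mathrm{id}$.*

*Proof.* (a) Only a node needs an argument. It suffices to show that $g=\mathrm{id}$ near the point $y$ of (T). For then $a=b=1$ and $\psi=0$ near $0$ in (4), which forces $\psi\equiv0$.

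Suppose $y\in W^u(q)$ for a source $q$. Then $g$ fixes $q$. If $q$ is a focus, $g$ acts on $W^u(q)$ as a complex multiplication with a nonzero fixed point, so it is the identity there. If $q$ is a node, $g$ preserves $u_q$, by (4) and $u_q(y)\ne0$. It also preserves $\rho$, by (2). These two functions are coordinates near $y$.

Suppose instead that the repeller is nonperiodic. Then $Dg(p)=I$, so $g$ preserves $u$. Near $y$, the function $u$ is injective on each short unstable arc crossing $L$, and $g$ fixes the crossing point. So $g$ fixes these arcs pointwise. They fill a neighbourhood of $y$.

(b) The set $E$ of such fixed points is closed and $f$-invariant. Let $z\in E\cap\Omega$. The map $Dg(z)$ either preserves the two lines $E^s_z,E^u_z$, or commutes with a matrix with simple eigenvalues. So it is diagonalizable, and $Dg(z)=I$.

We claim that $g$ fixes every $x\in W^s(z)$. This is trivial for a source, and follows from (a) for a sink. Otherwise $W^s(z)$ is a curve; we write its arcs with brackets. The map $g$ sends $f^n[z,x]$ to $f^n[z,gx]$, and $Dg(f^nz)=I$. So the length of $f^n[x,gx]$ divided by that of $f^n[z,x]$ tends to zero. The iterates of a $C^2$ map have bounded distortion on a compact stable arc, and hence $gx=x$.

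Finally, $Dg(x)$ is conjugate to $Dg(f^nx)$, which tends to $I$. So $W^s(z)\subset E$, and likewise $W^u(z)\subset E$. Lemma 4 gives $E=M$. ∎

*Proof of Theorem 3.* We work in the open dense set where (T) holds. We may assume that the periodic point $p$ used below satisfies condition 2 of Section 4. It then suffices to consider symmetries fixing $p$.

*Case 1: all attractors and repellers are periodic.* Let $p$ be a sink. For a focus, the proof of Proposition 9 applies unchanged. For a node, it applies with $\alpha_f$ defined on $L$. Indeed, every path in $W_f$ now lies in an unstable manifold. So in Lemma 8 we may use the images of the segment $[1,c]$ under $\phi_f$, $\phi_{f_n}$ and $\phi_{\tilde f}$ in place of $\gamma$, $\gamma_n$ and $h\gamma$.

Thus, on an open dense set, every symmetry agrees on $L$ with a power of $f$. By Lemma 10, it equals that power.

*Case 2: some attractor or repeller is nonperiodic.* Replacing $f$ by $f^{-1}$ if needed, take $p$ in a nonperiodic attractor. Linearize both $W^s(p)$ and $W^u(p)$. Each homoclinic point then has two nonzero coordinates $(\xi,\eta)$. A symmetry $g$ fixing $p$ acts by $(\xi,\eta)\mapsto(a\xi,b\eta)$.

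Fix a homoclinic point $z$, and consider the box
$$|\xi|\le|\xi(z)/A_f|,\qquad|\eta|\le|\eta(z)|.$$
By transversality, it contains finitely many homoclinic points. For nearby maps, it contains only continuations of these. So condition (i) of Proposition 6, restricted to the box, holds on an open dense set.

Compose $g$ with a power of $f^m$ so that $|A_f|<|a|\le1$. If $|b|\le1$, then $gz$ lies in the box; otherwise $g^{-1}z$ does. By (2), $g$ preserves the orbit of $z$. After composing with another power of $f^m$, it fixes $z$. Then $a=b=1$, and Lemma 10(b) gives $g=\mathrm{id}$. ∎
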